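\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On a Short Proof of the Criterion for\\
Asymptotic Proximity of Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract.} Let $P_n$ and $Q_n$ be probability measures on a separable
metric space, with no tightness assumed. A theorem of Davydov and Rotar says
that
\[
\int f\,d(P_n-Q_n)\to 0
\]
for every bounded uniformly continuous $f$ exactly when the
L\'evy--Prokhorov distance between $P_n$ and $Q_n$ tends to zero. We give a
short self-contained proof, based on one application of Baire's theorem and
the identity $g+h=g\vee h+g\wedge h$.
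\end{quote}

\section{Introduction and results}

\subsection{Background and Motivation}

Two sequences of distributions may approach each other although neither has a
limit. Unit masses at the points $n$ and $n+1/n$ of the real line are the
standard example. Such \textit{merging} was studied by Dudley
\cite[Section 11.7]{dudley} and by D'Aristotile, Diaconis, and Freedman
\cite{ddf}. Davydov and Rotar \cite{dr} showed that merging in the
L\'evy--Prokhorov metric is characterized by the bounded uniformly continuous
test functions.

The difficulty is to pass from convergence for each test function to
convergence that is uniform over a class of them, when no compact set carries
most of the mass of all the measures. In \cite{dr} this is done by a gliding
hump argument. Indices, compact sets, and truncated functions are chosen
recursively, and the pieces are assembled into one function for which
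convergence fails.

Other proofs of this step are known. It is contained in an earlier theorem of
Pachl \cite{pachl1} on weakly compact sets of measures, for which Cooper and
Schachermayer \cite{cs} found a simpler proof; see \cite{pachl2} for this
history.\footnote{We have not had access to the full texts of \cite{pachl1}
and \cite{cs}. As we recall it, that approach constructs a sequence of
disjointly supported Lipschitz functions and then applies Schur's theorem on
$\ell^1$. The comparison with it made here rests on this recollection.}
Van Handel \cite[Appendix B]{vh} gave a simple proof that is restricted to
$\mathbb{R}^d$. Hille, Szarek, Worm, and Ziemla\'nska \cite{hswz} obtained a
version for signed measures and Lipschitz test functions through a tightness
argument. A related gliding hump appears in Kalton's lemma on Lipschitz-free
spaces \cite[Lemma 4.5]{kalton} and in its extension by Aliaga, No\^us,
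Petitjean, and Proch\'azka \cite{anpp}.

The proof below has no recursive construction and no family of disjoint
supports. It uses neither Schur's theorem, nor a coupling, nor the tightness of
even a single measure. Its only tools are the diagonal procedure, elementary
integration, and Baire's theorem: if a nonempty compact metric space is a
countable union of closed sets, then one of these sets contains an open ball.

Several ingredients are borrowed. Applying Baire's theorem to the sets on which
a sequence of functionals stays small from some index on is the classical device
of Saks \cite{saks} and of the category proof of Schur's theorem
\cite[Chapter V, \S5]{conway}. Truncation near a compact set is used in
\cite{dr}. Passing to positive parts and cutting off steeply around a finite
set are steps of Kalton's argument, as presented in \cite{anpp}. What we add is
the observation that it suffices to cut off \textit{one} function, the one
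supplied by Baire's theorem, after which the lattice identity finishes the
proof. We have not seen this argument elsewhere. Theorems \ref{th1} and
\ref{th2} themselves are known.

\subsection{Main Results}

\subsubsection{Weak merging and the L\'evy--Prokhorov metric}

Throughout, $(\HH,\rho)$ is a separable metric space, which need not be
complete, and $P,Q,P_n,Q_n$ are Borel probability measures on it. We write
\[
\Psi_n(f)=\int f\,dP_n-\int f\,dQ_n .
\]
Let $A^{\eps}=\{x:\rho(x,A)<\eps\}$. The L\'evy--Prokhorov metric
is\footnote{This is the standard definition \cite[Section 11.3]{dudley}, and it
is the one used in the proofs of \cite{dr}. The defining formula in the arXiv
version of \cite{dr} has the neighborhood on the other side, by a misprint.}
\[
\pi(P,Q)=\inf\{\eps>0:\ P(A)\le Q(A^{\eps})+\eps\ \text{ for all closed }A\}.
\]
The main theorem of \cite{dr} is the following.

\begin{Theorem}\label{th1}
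We have
\begin{equation}\label{W}
\Psi_n(f)\to 0\quad\text{for every bounded uniformly continuous }f
\end{equation}
if and only if
\begin{equation}\label{P}
\pi(P_n,Q_n)\to 0 .
\end{equation}
\end{Theorem}

\subsubsection{Lipschitz functions and uniform convergence}

Put $\omega_f(\delta)=\sup\{|f(x)-f(y)|:\rho(x,y)\le\delta\}$. A class
$\mathcal{F}$ of functions is \textit{uniformly equicontinuous} if
$\sup_{f\in\mathcal{F}}\omega_f(\delta)\to0$ as $\delta\to0$. The same proof
gives two more criteria.

\begin{Theorem}\label{th2}
Conditions (\ref{W}) and (\ref{P}) are also equivalent to
\begin{equation}\label{L}
\Psi_n(f)\to 0\quad\text{for every bounded Lipschitz }f,
\end{equation}
and to the condition that
\begin{equation}\label{U}
\sup_{f\in\mathcal{F}}|\Psi_n(f)|\to 0
\end{equation}
for every uniformly bounded, uniformly equicontinuous class $\mathcal{F}$.
\end{Theorem}

\subsubsection{Test functions depending on $n$}

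For $c>0$, let $\LL_c$ be the set of all $f:\HH\to[0,1]$ such that
$|f(x)-f(y)|\le c\rho(x,y)$ for all $x,y$. Both theorems rest on the next fact.

\begin{Proposition}\label{key}
Assume (\ref{L}). If $g_n\in\LL_c$ for some fixed $c$, and $g_n\to0$ pointwise,
then $\Psi_n(g_n)\to0$.
\end{Proposition}

\textbf{Remarks.}
\begin{enumerate}
\item Theorem \ref{th2} contains Theorems 3 and 4 of \cite{dr} and the two
corollaries of the latter. Indeed, each class $\mathcal{C}_\omega$ of test
functions considered there includes all bounded Lipschitz functions, and each
class $\mathcal{F}_\omega$ is uniformly bounded and uniformly equicontinuous.

\item The papers \cite{pachl1}, \cite{cs}, and \cite{hswz} also treat weak
compactness or the existence of a limit measure. These further questions are not
addressed here.
\end{enumerate}

\section{Proofs}

We first derive the theorems from Proposition \ref{key}. The proposition is
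proved in Section \ref{sec.key}, using only Lemma \ref{compact} and Baire's
theorem. As usual, $\vee$ and $\wedge$ denote the maximum and the minimum, and
$a^+=a\vee0$. Each class $\LL_c$ is closed under $\vee$ and $\wedge$.

\subsection{Proofs of Theorems \ref{th1} and \ref{th2}}

\subsubsection{Two standard lemmas}

Fix a dense sequence $x_1,x_2,\dots$ in $\HH$, and equip $\LL_c$ with the metric
\[
d(f,g)=\sum_{i\ge1}2^{-i}|f(x_i)-g(x_i)| .
\]

\begin{Lemma}\label{compact}
The space $(\LL_c,d)$ is compact, convergence in it is pointwise convergence on
$\HH$, and each $\Psi_n$ is continuous on it.
\end{Lemma}

\textbf{Proof.} If a sequence in $\LL_c$ converges at every $x_i$, then by the
common Lipschitz bound it converges at every point of $\HH$, and its limit lies
in $\LL_c$. This identifies the convergence, and the diagonal procedure gives
compactness. Continuity of $\Psi_n$ follows by dominated convergence.
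$\blacksquare$

\begin{Lemma}\label{layer}
If $\pi(P,Q)<\delta$ and $f:\HH\to[0,1]$ is continuous, then
\[
\left|\int f\,d(P-Q)\right|\le\omega_f(\delta)+\delta .
\]
\end{Lemma}

\textbf{Proof.} Let $w=\omega_f(\delta)$. The $\delta$-neighborhood of the
closed set $\{f\ge t\}$ lies in $\{f+w\ge t\}$. Hence
\[
\int f\,dP=\int_0^1P(f\ge t)\,dt
\le\int_0^1Q(f+w\ge t)\,dt+\delta\le\int f\,dQ+w+\delta .
\]
The same inequality for $1-f$ gives the bound in the other direction.
$\blacksquare$

\subsubsection{Proof of the equivalences}

The implications
(\ref{U})\,$\Rightarrow$\,(\ref{W})\,$\Rightarrow$\,(\ref{L}) are trivial. For
(\ref{P})\,$\Rightarrow$\,(\ref{U}), a common affine change of values lets us
assume that all $f\in\mathcal{F}$ map into $[0,1]$. By Lemma \ref{layer},
\[
\limsup_n\,\sup_{f\in\mathcal{F}}|\Psi_n(f)|
\le\sup_{f\in\mathcal{F}}\omega_f(\delta)+\delta
\]
for every $\delta>0$, and the right side vanishes as $\delta\to0$.

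It remains to prove (\ref{L})\,$\Rightarrow$\,(\ref{P}). Suppose that (\ref{L})
holds and (\ref{P}) fails. Since (\ref{L}) is inherited by subsequences, we may
assume that there are $\eps>0$ and closed sets $A_n$ with
$P_n(A_n)>Q_n(A_n^{\eps})+\eps$ for all $n$. The function
\[
u_n=\bigl(1-\rho(\cdot,A_n)/\eps\bigr)^+\in\LL_{1/\eps}
\]
equals one on $A_n$ and zero outside $A_n^{\eps}$, so $\Psi_n(u_n)>\eps$.

By Lemma \ref{compact}, along a further subsequence $u_n$ converges pointwise to
some $u\in\LL_{1/\eps}$. Then $(u_n-u)^+$ and $(u-u_n)^+$ belong to
$\LL_{2/\eps}$ and tend to zero pointwise. By (\ref{L}) and Proposition
\ref{key}, applied along this subsequence,
\[
\Psi_n(u_n)=\Psi_n(u)+\Psi_n\bigl((u_n-u)^+\bigr)-\Psi_n\bigl((u-u_n)^+\bigr)
\to0 ,
\]
which is a contradiction. $\blacksquare$

\subsection{Proof of Proposition \ref{key}}\label{sec.key}

Fix $\eps\in(0,1)$. We work in the larger space $\LL_{c/\eps}\supset\LL_c$. The
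sets
\[
E_N=\{f\in\LL_{c/\eps}:\ |\Psi_n(f)|\le\eps\ \text{ for all }n\ge N\}
\]
are closed by Lemma \ref{compact}, and they cover $\LL_{c/\eps}$ by (\ref{L}).
By Baire's theorem, some $E_N$ contains an open ball $B$, with center $f$ and
radius $r$, say. Choose $m$ with $2^{-m}<r$, and set
\[
F=\{x_1,\dots,x_m\},\qquad
h=f\wedge\Bigl(1-\frac{c}{\eps}\,\rho(\cdot,F)\Bigr)^+\in\LL_{c/\eps}.
\]
Since $h=f$ on $F$, we have $d(h,f)\le2^{-m}$, so $h\in B$.

The functions $g_n\vee h$ belong to $\LL_{c/\eps}$ and converge pointwise to
$h$. They therefore lie in $B\subset E_N$ for all large $n$, and so
\begin{equation}\label{max}
\limsup_n|\Psi_n(g_n\vee h)|\le\eps .
\end{equation}

If $h(x)>0$, then $\rho(x,F)<\eps/c$, and hence $g_n(x)\le\max_Fg_n+\eps$. Thus
$0\le g_n\wedge h\le\max_Fg_n+\eps$ on all of $\HH$. The integrals of
$g_n\wedge h$ with respect to $P_n$ and $Q_n$ lie between the same bounds, and
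$\max_Fg_n\to0$ because $F$ is finite. Consequently,
\begin{equation}\label{min}
\limsup_n|\Psi_n(g_n\wedge h)|\le\eps .
\end{equation}

Finally, $\Psi_n(h)\to0$ by (\ref{L}), and
\[
g_n=(g_n\vee h)+(g_n\wedge h)-h .
\]
Together with (\ref{max}) and (\ref{min}), this gives
$\limsup_n|\Psi_n(g_n)|\le2\eps$. As $\eps\in(0,1)$ was arbitrary,
$\Psi_n(g_n)\to0$. $\blacksquare$

\end{document}
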